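\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rms}[1]{\langle #1\rangle}

\begin{document}

\title{CONVERGENT EXPANSIONS FOR THE ANGULAR EIGENVALUES OF KERR-(A)dS BLACK HOLES WITH ANY NUMBER OF ROTATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extending the work of Cho, Cornell, Doukas and Naylor, we expand the scalar angular eigenvalues of Kerr-(A)dS black holes to all orders in the overall size $a$ of the rotation parameters. The expansion applies to every $D\geq5$, any number of rotations and every mode, and it is exact in the ratios of the rotation parameters. We prove that it converges in an explicit domain, with an explicit remainder. For a massless field and zero cosmological constant this domain contains $|\omega|^2a^2<\ell/5$ at level $\ell$. With two rotations we show that this growth is optimal up to a factor $(\log\ell)^2$. We also give an iteration which converges beyond the reach of the series, at frequencies of order $\ell/a$.
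\end{abstract}

\section{Introduction}

Rotating black holes in higher dimensions play a part both in brane world models and in the AdS/CFT correspondence. The asymptotically flat solutions are due to Myers and Perry~\cite{myers}, and a cosmological constant was included in all dimensions by Gibbons {\it et al}.~\cite{gibbons}. In the coordinates of Chen, L\"u and Pope~\cite{chen} the Klein-Gordon equation separates completely, as was shown by Frolov, Krtou\v s and Kubiz\v n\'ak~\cite{frolov}. The separation constants, or angular eigenvalues, must be known before one can study quasinormal modes, superradiance or Hawking radiation.

When there is a single latitude variable, small-rotation expansions of the eigenvalue are available for general modes~\cite{berti,five}. With several latitude variables the angular equations are coupled through their eigenvalues, and much less is known. Cho {\it et al}.~\cite{cho,doubly} treated two rotations by expanding in $a_1$ and in $a_2/a_1$. They gave the result to sixth order for the nodeless mode with $D=6$, $j=0$ and $m_1=m_2=1$. Recently Barrag\'an Amado~\cite{amado} obtained expansions for three rotations in $D=7$, assuming a hierarchy among the rotation parameters. In the flat case the angular equations are of the type met in the quantum Neumann model, whose first-order energy shifts were found by Bellon and Talon~\cite{bellon}.

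However, to our knowledge no explicit domain of convergence is known for any of these coupled problems. We shall see that an expansion in $a_2/a_1$ can in fact diverge at physical values of this ratio. For Mathieu's equation, the prototype with one angle, the radius of convergence grows at least quadratically with the mode number~\cite{volkmer}. It is natural to ask whether this remains true with two rotations.

In this paper we treat all dimensions $D\geq5$, rotations and modes together. Section 2 brings the angular equations to a common form. In Section 3 we derive a recursion for the expansion to all orders, along with closed formulas for the first terms. In Section 4 we prove convergence, uniformly in the ratios of the rotation parameters (Theorem~\ref{thm1}). In Section 5 we show that quadratic growth fails with two rotations, and that the linear growth in Theorem~\ref{thm1} is optimal up to logarithms (Theorem~\ref{thm2}). Section 6 contains our conclusions.

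\section{The angular equations with $N$ rotations}

We consider $N\geq1$ nonzero rotation parameters $a_i$ with distinct squares, so that $d=D-1-2N$ spatial directions do not rotate. We write $G=g^2$, where $R_{\mu\nu}=-(D-1)Gg_{\mu\nu}$, and allow $G$ to have either sign. A mode of a scalar field of mass $\mu$ is proportional to $e^{-i\omega t+i\sum m_i\phi_i}$ and to a harmonic of degree $j$ on $S^{d-1}$. For $d=1$ the label $j\in\{0,1\}$ is a parity, and for $d=0$ we set $j=0$.

Let $y$ be any of the latitude variables, and put
\[
z=y^2,\qquad p=1-Gz,\qquad \Pi(z)=\prod_{i=1}^N(a_i^2-z).
\]
All the angular functions obey the same equation,
\begin{equation}
y^{1-d}\frac{d}{dy}\Big(y^{d-1}p\,\Pi\frac{dR}{dy}\Big)=\big[V(z)-P(z)\big]R,\label{ang}
\end{equation}
where
\begin{align*}
V&=\frac{\Pi}{p}\Big(\omega+p\sum_{i=1}^N\frac{m_ia_i}{z-a_i^2}\Big)^2+\frac{\Pi(0)\,j(j+d-2)}{z},\\
P&=\mu^2(-z)^N+b_1(-z)^{N-1}+\dots+b_N.
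\end{align*}
For $d=0,1$ this is the equation of Ref.~\cite{frolov}. Larger $d$ is reached by sending rotation parameters to zero, and $N=2$, $\mu=0$ gives the equation of Ref.~\cite{cho}. The $b_k$ are the angular eigenvalues, except that for $d=0$ the last one is fixed to be $b_N=V(0)$.

We call the points $e_i=a_i^2$, together with $e_0=0$ when $d\geq1$, the {\it sites}. They bound $K$ consecutive intervals, one for each latitude variable. Define
\[
\alpha_0=j+\tfrac d2,\qquad \alpha_i=|m_i|+1,\qquad L=j+\sum_{i=1}^N|m_i|,\qquad \alpha=\sum_i\alpha_i=L+\tfrac{D-1}{2}.
\]
Sums over $i$ without limits run over the sites. Note that $\alpha_i\geq\frac12$ at every site and that $\alpha\geq2$.

Substituting $R=z^{j/2}\prod_{i=1}^N|z-e_i|^{|m_i|/2}\,u(z)$ turns Eq.~(\ref{ang}) into
\begin{equation}
(pu')'+p\sigma u'=\Big(\Psi+\frac\beta p\Big)u,\qquad
\sigma=\sum_i\frac{\alpha_i}{z-e_i},\quad \Psi=\sum_i\frac{f_i}{z-e_i},\quad \beta=\frac{G\omega^2}{4}.\label{ode}
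\end{equation}
The new constants $f_i$ are related to the $b_k$ by
\begin{equation}
P=V-4z\Pi\Big[(p\tau)'+p\tau(\sigma-\tau)+\Psi+\frac\beta p\Big],\qquad
\tau=\frac{j}{2z}+\sum_{i=1}^N\frac{|m_i|}{2(z-e_i)}.\label{dict}
\end{equation}
The poles on the right cancel, leaving a polynomial of degree at most $N$. Its top coefficient is the required one when
\begin{equation}
4\sum_if_i=\omega^2-\mu^2+GL(L+D-1).\label{sum}
\end{equation}
Thus $K$ of the $f_i$ are free, and they are equivalent to the $K$ angular eigenvalues. Expanding Eq.~(\ref{dict}) at infinity and at zero, with $\mathcal M=\sum_{i=1}^Nm_ia_i$, gives
\begin{align}
b_1&=L(L+D-3)+4\sum_ie_if_i-2\omega\mathcal M+G\mathcal M^2+\sum_{i=1}^Ne_i\big[\mu^2-2GL-G(2L+D-3)|m_i|\big],\label{b1}\\
b_N&=\Pi(0)\Big\{\Big(\omega-\sum_{i=1}^N\frac{m_i}{a_i}\Big)^2+\sum_{i=1}^N\frac{j(j+d)+|m_i|(2j+d)}{e_i}+Gj(j+d)-4f_0\Big\}.\label{bN}
\end{align}
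Here $f_0=0$ if $d=0$. For two rotations these formulas give both eigenvalues.

Regularity requires each interval to carry a nonzero solution of Eq.~(\ref{ode}) which is analytic at both ends. To label the modes, take $G$ and $\beta$ real with $p>0$ at the sites, and let $W=\prod_i|z-e_i|^{\alpha_i}$. The equation reads $(pWu')'=W(\Psi+\beta/p)u$, so on each interval
\begin{equation}
\int W|u|^2\,\im\Psi\,dz=0.\label{green}
\end{equation}
A nonzero function $\sum_i\delta_i/(z-e_i)$ with $\sum_i\delta_i=0$ has at most $K-1$ zeros. It therefore has a fixed sign on one of the intervals. Applied to $\im\Psi$, this shows that the $f_i$ are real when $\omega^2,\mu^2,G$ are real. Applied to the difference of two such $\Psi$, together with Sturm's comparison theorem, it shows that the numbers of zeros $(n_1,\dots,n_K)$ in the intervals determine the eigenvalues. This is the uniqueness part of Klein's oscillation theorem.

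A {\it mode} is thus a choice of $j$, the $m_i$ and the node numbers. We put
\[
n=n_1+\dots+n_K,\qquad \ell=L+2n,\qquad Q=2n+\alpha=\ell+\tfrac{D-1}2 .
\]

\section{Eigenvalue expansion for an arbitrary mode}

In this section we separate the zeros of $u$ from a smooth factor by writing
\begin{equation}
u=\prod_{k=1}^n(z-z_k)\,\exp\int^z\frac{\varphi}{p}\,dz,\label{ansatz}
\end{equation}
with $\varphi$ analytic on a disc containing the sites and the $z_k$. For $G=0$ and constant $\varphi$ this is the first-order ansatz of Ref.~\cite{bellon}. Following Stieltjes~\cite{stieltjes}, we regard each $z_k$ as a movable charge of strength $2$ and each $e_i$ as a fixed charge of strength $\alpha_i$. All positions and charges are denoted collectively by $w_A$ and $q_A$, so that $\sum_Aq_A=Q$.

Let $S=\sum_k(z-z_k)^{-1}$. Inserting Eq.~(\ref{ansatz}) in Eq.~(\ref{ode}) gives
\[
(pS)'+pS(S+\sigma)+\varphi'+\frac{\varphi^2}{p}+\varphi\sum_A\frac{q_A}{z-w_A}=\Psi+\frac\beta p .
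\]
The first two terms form a rational function with simple poles which vanishes at infinity. The equation is therefore satisfied if
\begin{align}
&\varphi'+\sum_Aq_A\frac{\varphi(z)-\varphi(w_A)}{z-w_A}=\frac{\beta-\varphi^2}{p},\label{far}\\
&\Psi=(pS)'+pS(S+\sigma)+\sum_A\frac{q_A\varphi(w_A)}{z-w_A}.\label{Psi}
\end{align}
The right side of Eq.~(\ref{Psi}) must have no pole at $z_k$. This is the equilibrium condition
\begin{equation}
\sum_{B\neq k}\frac{q_B}{z_k-w_B}+E(z_k)=0,\qquad E=\frac{2\varphi-G}{p}.\label{near}
\end{equation}
The $1/z$ term of Eq.~(\ref{Psi}) at infinity converts Eq.~(\ref{sum}) into
\begin{equation}
\sum_Aq_A\varphi(w_A)=Qc,\qquad c=\frac{\omega^2-\mu^2+G\ell(\ell+D-1)}{4Q}.\label{norm}
\end{equation}
The residues at the sites and the $1/z^2$ term give the eigenvalues,
\begin{align}
f_i&=\alpha_i\big[p(e_i)S(e_i)+\varphi(e_i)\big],\label{fi}\\
\sum_ie_if_i&=n(n+\alpha-1)-G\Big[(Q-1)\sum_kz_k+n\sum_i\alpha_ie_i\Big]+\sum_Aq_Aw_A\varphi(w_A).\label{moment}
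\end{align}

Now write $\varphi=\sum_k\varphi_k\zeta^k$, with $\zeta=z-z_0$ for some centre $z_0$, and let $M_r=\sum_Aq_A(w_A-z_0)^r$. Equations (\ref{far}) and (\ref{norm}) combine into
\begin{equation}
(k+Q)\varphi_k+\sum_{r\geq1}M_r\varphi_{k+r}=Qc\,\delta_{k0}+\Big[\zeta\,\frac{\beta-\varphi^2}{p}\Big]_k,\qquad k\geq0,\label{rec}
\end{equation}
where $[\,\cdot\,]_k$ is the coefficient of $\zeta^k$.

We count $\omega^2$, $\mu^2$ and $G$ as first-order quantities. By dimensional analysis this is the expansion in $a^2=\max a_i^2$ at fixed ratios of the $a_i$. At order zero $\varphi=0$, and the $z_k$ are the zeros $x_k$ of the Heine-Stieltjes polynomial with the given node numbers. They form the unique solution of Eq.~(\ref{near}) with $E=0$. Writing $x_A$ for the whole configuration, we define the positive definite matrix $H$ by
\begin{equation}
(H\xi)_k=\sum_{B\neq k}q_B\frac{\xi_k-\xi_B}{(x_k-x_B)^2},\qquad \xi_B=0\ \text{ for fixed charges}.\label{H}
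\end{equation}

Each further order takes two finite steps. At order $r$, $\varphi$ is a polynomial of degree at most $r-1$, and Eq.~(\ref{rec}) is a triangular system for its coefficients with diagonal entries $k+Q$. Equation (\ref{near}) then gives the $r$th correction to the zeros from a linear system whose matrix is always $H$. In particular, all corrections are rational functions of the $e_i$ and $x_k$.

To obtain the first terms, let
\[
\bar w=\frac1Q\sum_Aq_Aw_A,\qquad v=\frac1Q\sum_Aq_A(w_A-\bar w)^2,
\]
and choose $z_0=\bar w$. With $O_r$ denoting terms of order $r$ and higher, Eq.~(\ref{rec}) gives
\begin{gather*}
\varphi_0=c-v\varphi_2+O_4,\qquad (Q+1)\varphi_1=(\beta-c^2)(1+G\bar w)+O_4,\\
(Q+2)\varphi_2=(\beta-c^2)G-2c\varphi_1+O_4 .
\end{gather*}
Hence
\begin{equation}
\varphi=c-\frac{c^2-\beta}{Q+1}\Big\{(1+G\bar w)(z-\bar w)+\frac{(Q+1)G-2c}{Q+2}\big[(z-\bar w)^2-v\big]\Big\}+O_4.\label{third}
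\end{equation}
The zeros are $z_k=x_k+\xi_k+\eta_k+O_3$, where $\mathbf 1=(1,\dots,1)^T$ and
\begin{align}
H\xi&=(2c-G)\mathbf 1,\label{xi}\\
(H\eta)_k&=\sum_{B\neq k}q_B\frac{(\xi_k-\xi_B)^2}{(x_k-x_B)^3}+(2c-G)Gx_k-\frac{2(c^2-\beta)}{Q+1}(x_k-\bar w).\label{eta}
\end{align}
With Eq.~(\ref{fi}), these give all the eigenvalues of every mode through second order. For example, the combination that enters $b_1$ is
\begin{align}
\sum_ie_if_i={}&n(n+\alpha-1)+(c-Gn)\sum_i\alpha_ie_i-\frac{Q(c^2-\beta)}{Q+1}\,v\nonumber\\
&+\big[2c-G(Q-1)\big]\Big[\sum_kx_k+(2c-G)\,\mathbf 1^TH^{-1}\mathbf 1\Big]+O_3 .\label{second}
\end{align}
In Eqs.~(\ref{eta}) and (\ref{second}), $\bar w$ and $v$ are evaluated at order zero.

For a nodeless mode there are no movable charges and $f_i=\alpha_i\varphi(e_i)$. Equation (\ref{third}) then gives the $f_i$ through relative order $a^6$ for all $D$, $N$, $j$, $m_i$ and $\mu$. In the case of Ref.~\cite{cho} we have $(\alpha_0,\alpha_1,\alpha_2)=(\frac12,2,2)$, $Q=\frac92$ and
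\[
c=\frac{\omega^2+14g^2}{18},\qquad c^2-\beta=\frac{\omega^4-53g^2\omega^2+196g^4}{324}.
\]
By Eqs.~(\ref{b1}) and (\ref{bN}), the constants $B_1$ and $B_2$ defined there are
\[
B_1=10-10g^2(e_1+e_2)+8\big[e_1\varphi(e_1)+e_2\varphi(e_2)\big],\qquad
e_1B_2=2(e_1+e_2)+e_1e_2\big[\omega^2-2\varphi(0)\big].
\]
Inserting Eq.~(\ref{third}) reproduces every coefficient listed in that paper.

For excited modes it matters that the ratios are kept exact. Take $N=2$, $d\geq1$ and $n=1$. At order zero $f_0=-\alpha_0/x$, where
\[
\alpha x^2-\big[(\alpha_0+\alpha_2)e_1+(\alpha_0+\alpha_1)e_2\big]x+\alpha_0e_1e_2=0 .
\]
As a function of $e_2/e_1$, the discriminant has two simple complex conjugate zeros of modulus $(\alpha_0+\alpha_2)/(\alpha_0+\alpha_1)$. These are branch points of $b_2$. So if $|m_1|>|m_2|$, the expansion in $a_2/a_1$ diverges on part of the physical range $a_2<a_1$.

\section{Convergence of the expansion}

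Let $\lambda=(\omega^2,\mu^2,G)\in\mathbb C^3$, with the norm
\[
|\lambda|=a^2\big(|\omega^2|+|\mu^2|+Q^2|G|\big).
\]
Real and imaginary parts of $\lambda$ are taken componentwise. We use units in which $a=1$, so that the sites lie in $[0,1]$.

\begin{theorem}\label{thm1}
For every $D\geq5$, every set of rotation parameters as in Section 2 and every mode, the following hold.

(i) The eigenvalues $f_i$ are holomorphic functions of $\lambda$ on
\[
\mathcal D=\big\{|\lambda|<Q^2/8,\ |\im\lambda|<Q/12\big\}\cup\big\{|\lambda|<Q/5\big\}.
\]
For $n\geq1$ they are obtained there from the iteration (\ref{iter}) below, which contracts by a factor $1/5$. For $n=0$ they are holomorphic on all of $|\lambda|<Q^2/8$.

(ii) The expansion of Section 3 converges when $\varrho=5|\lambda|/Q<1$. If $\Psi_r$ is its truncation after order $r$, then
\begin{equation}
|\Psi(z)-\Psi_r(z)|\leq\frac Q2\,\frac{\varrho^{\,r+1}}{1-\varrho}\qquad\text{for }|z-\tfrac12|=\tfrac32 .\label{rem}
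\end{equation}
\end{theorem}

By Eq.~(\ref{dict}) and Cauchy's formula, the bound (\ref{rem}) carries over to each $b_k$ with a factor depending only on $N$. No constant depends on the distances between the sites. The estimates therefore remain uniform as rotation parameters approach each other or zero.

We prove the theorem by solving Eq.~(\ref{rec}) for given charges, then Eq.~(\ref{near}) for given forces, and finally combining the two. Throughout, $|\lambda|<Q^2/8$ and $\kappa=|\lambda|/(4Q)$, so that
\begin{equation}
|c|\leq\kappa\leq\frac Q{32},\qquad|\beta|\leq\kappa^2,\qquad|G|\leq\frac{4\kappa}Q\leq\frac18 .\label{small}
\end{equation}
For $\xi\in\mathbb C^n$ we write $\rms\xi=(n^{-1}\sum_k|\xi_k|^2)^{1/2}$.

\subsection{The smooth factor}

Take $z_0=\frac12$ and suppose that all $|w_A-\frac12|\leq\frac12$, so that $|M_r|\leq2^{-r}Q$. We work in the Banach algebra of power series with norm $\|\varphi\|=\sum_k2^k|\varphi_k|$. For $\chi=\varphi-c$, Eq.~(\ref{rec}) becomes
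\begin{equation}
\chi=(1+\mathcal K)^{-1}\mathcal J\Big[\frac{\beta-\varphi^2}{p}\Big],\qquad
(\mathcal K\chi)_k=\sum_{r\geq1}\frac{M_r\chi_{k+r}}{k+Q},\qquad
(\mathcal J\psi)_k=\frac{\psi_{k-1}}{k+Q},\label{fix}
\end{equation}
with $\psi_{-1}=0$. We have $\|\mathcal K\|\leq\sum_{r\geq1}4^{-r}=\frac13$ and $\|\mathcal J\|\leq2/Q$. Since $\|z\|=\frac52$, we also have $\|1/p\|\leq\frac{16}{11}$. Therefore
\[
\kappa\,\|(1+\mathcal K)^{-1}\|\,\|\mathcal J\|\,\|1/p\|\leq\tfrac3{22}.
\]
On the ball $\|\chi\|\leq\kappa/2$ we have $\|\varphi\|\leq\frac32\kappa$ and $\|\beta-\varphi^2\|\leq\frac{13}4\kappa^2$. The right side of Eq.~(\ref{fix}) thus has norm at most $\frac{39}{88}\kappa$, and Lipschitz constant at most $\frac9{22}$. There is a unique solution in the ball, and it is holomorphic in $\lambda$ and the $z_k$. For $n=0$ this completes the construction.

Now let $n\geq1$, so that $Q\geq4$ and $|G|\leq\kappa$. We estimate the derivatives of $\varphi$ by differentiating Eq.~(\ref{fix}). The term in $d\chi$ on the right is absorbed at the cost of a factor $(1-\frac9{22})^{-1}=\frac{22}{13}$.

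If the zeros move by $dz$, then $|dM_r|\leq r2^{1-r}Q\rms{dz}$ and so $\|d\mathcal K\|\leq\frac89\rms{dz}$. Hence
\[
\|d\varphi\|\leq\tfrac{22}{13}\cdot\tfrac32\cdot\tfrac89\cdot\tfrac\kappa2\,\rms{dz}=\tfrac{44}{39}\,\kappa\rms{dz}.
\]
If instead $\lambda$ varies, put $h=|d\lambda|/(4Q)$. Then $|dc|\leq h$ and $|dG|\leq4h/Q$. The terms $d\beta$, $2\varphi\,dc$ and $(\beta-\varphi^2)z\,dG/p$ have norms at most $4\kappa h$, $3\kappa h$ and $\frac32\kappa h$. Hence
\[
\|d\varphi\|\leq h+\tfrac{22}{13}\cdot\tfrac3{22}\cdot\tfrac{17}2\,h\leq3h .
\]

On the disc $|z-\frac12|\leq\frac12$ we have $|1/p|\leq\frac87$ and $|\varphi'|\leq\frac12\|\chi\|\leq\frac14\kappa$. It follows that
\begin{equation}
|E|\leq\tfrac{32}7\kappa\leq\tfrac17Q,\label{Ebound}
\end{equation}
and that $|E'|=|2\varphi'+GE|/|p|\leq\frac{60}{49}\kappa$. At fixed argument, $dE=(2\,d\varphi-dG+zE\,dG)/p$. The vector of forces $\mathcal E(z,\lambda)=(E(z_1),\dots,E(z_n))$ therefore satisfies
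\begin{equation}
\rms{d\mathcal E}\leq\Big(\frac{60}{49}+\frac{16}{7}\cdot\frac{44}{39}\Big)\kappa\rms{dz}+\frac87\Big(6+1+\frac47\Big)h
\leq\frac Q8\rms{dz}+\frac{9}{4Q}|d\lambda| .\label{dE}
\end{equation}

\subsection{The zeros}

Next we solve
\begin{equation}
\sum_{B\neq k}\frac{q_B}{z_k-w_B}+F_k=0\label{force}
\end{equation}
for prescribed forces $F$ in the convex set
\[
\mathcal T=\big\{F\in\mathbb C^n:\ \max_k|\re F_k|\leq Q/7,\ \ \rms{\im F}\leq1/4\big\}.
\]
The difficulty is that the gaps between the charges can be arbitrarily small. We therefore measure displacements relative to these gaps. This is a complex version of the analysis of logarithmic barriers by Nesterov and Nemirovskii~\cite{nesterov}.

For real $F$, Eq.~(\ref{force}) is the condition for a critical point of
\[
-\sum_{A<B}q_Aq_B\log|w_A-w_B|-2\sum_kF_kz_k .
\]
On the ordered real configurations with the given node numbers, this function is strictly convex and tends to $+\infty$ at the boundary. It has a unique critical point $x(F)$, which depends continuously on $F$.

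Given $F\in\mathcal T$, let $x=x(\re F)$, and define $H$ by Eq.~(\ref{H}) at this configuration. For a displacement $\xi$ of the movable charges put
\[
s_{AB}(\xi)=\frac{\xi_A-\xi_B}{x_A-x_B},\qquad
\|\xi\|_x^2=\sum_{A<B}q_Aq_B|s_{AB}(\xi)|^2=2\,\xi^\dagger H\xi .
\]
Since $q_Aq_B\geq1$ whenever one of the two charges is movable, $|s_{AB}(\xi)|\leq\|\xi\|_x$.

To bound $H$ from below we apply it to the vector $\theta_k=x_k(1-x_k)\in(0,\frac14]$. As $e_i(1-e_i)\geq0$,
\[
(H\theta)_k\geq\sum_{B\neq k}q_B\frac{x_k(1-x_k)-x_B(1-x_B)}{(x_k-x_B)^2}=Q-2-(1-2x_k)\re F_k\geq\tfrac57(Q-2).
\]
The off-diagonal entries of $H$ are negative. The inequality $2|\xi_k\xi_l|\leq|\xi_k|^2\theta_l/\theta_k+|\xi_l|^2\theta_k/\theta_l$ then gives $\xi^\dagger H\xi\geq\sum_k|\xi_k|^2(H\theta)_k/\theta_k$. Hence
\begin{equation}
\|\xi\|_x^2\geq\tfrac{40}7(Q-2)\,n\,\rms\xi^2.\label{coer}
\end{equation}

With $z=x+\xi$, Eq.~(\ref{force}) is exactly
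\[
(H\xi)_k=i\im F_k+\sum_{B\neq k}\frac{q_B\,T_{kB}}{x_k-x_B},\qquad T_{AB}=\frac{s_{AB}(\xi)^2}{1+s_{AB}(\xi)} .
\]
Define $\tilde\xi$ by setting $H\tilde\xi$ equal to the right side. Pair this equation with $2\tilde\xi^\dagger$, and use the Cauchy-Schwarz inequality, Eq.~(\ref{coer}) and $2n\leq Q-2$. For $\|\xi\|_x\leq\frac15$ we find
\[
\|\tilde\xi\|_x\leq\frac12\sqrt{\frac7{80}}+\Big(\sum_{A<B}q_Aq_B|T_{AB}|^2\Big)^{1/2}<\frac3{20}+\frac1{20}=\frac15 .
\]
For $|s|\leq\frac15$ the derivative of $s^2/(1+s)$ obeys
\begin{equation}
|1-(1+s)^{-2}|\leq\tfrac9{16}.\label{nine}
\end{equation}
The same pairing thus shows that $\xi\mapsto\tilde\xi$ is a contraction of the ball $\|\xi\|_x\leq\frac15$. Its fixed point lies in the interior and defines a solution $z(F)$.

Because $|s_{AB}|\leq\frac15$, the charges remain distinct. Comparison with the two outermost sites gives $|\xi_k|\leq\frac15\min(x_k,1-x_k)$. Hence $|z_k-\frac12|<\frac12$, as Section 4.1 requires.

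Linearizing Eq.~(\ref{force}) at $z(F)$ and pairing with $2\,dz^\dagger$ gives
\[
\sum_{A<B}q_Aq_B\frac{|s_{AB}(dz)|^2}{(1+s_{AB}(\xi))^2}=2\,dz^\dagger dF .
\]
By Eq.~(\ref{nine}) the real part of the left side is at least $\frac7{16}\|dz\|_x^2$. The Jacobian is therefore invertible, and Eq.~(\ref{coer}) yields
\begin{equation}
\rms{dz}\leq\frac{4\rms{dF}}{5(Q-2)}\leq\frac{8}{5Q}\rms{dF}.\label{dz}
\end{equation}
The local solution given by the implicit function theorem agrees with $z(F)$, by uniqueness in the ball. So $z(F)$ is holomorphic.

\subsection{The iteration and the remainder}

It remains to make the forces self-consistent. Consider
\begin{equation}
F\longmapsto\Phi(F,\lambda)=\mathcal E\big(z(F),\lambda\big),\qquad\text{starting from }F=0.\label{iter}
\end{equation}
By Eqs.~(\ref{dE}) and (\ref{dz}), $\Phi$ has Lipschitz constant $\frac15$ on $\mathcal T$ in the norm $\rms{\cdot}$. By Eq.~(\ref{Ebound}), $|\Phi_k|\leq Q/7$. Moreover $\Phi(\re F,\re\lambda)$ is real. So if $|\im\lambda|<Q/12$,
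\[
\rms{\im\Phi(F,\lambda)}\leq\rms{\Phi(F,\lambda)-\Phi(\re F,\re\lambda)}\leq\frac1{20}+\frac{9}{4Q}\cdot\frac{Q}{12}<\frac14 .
\]
If instead $|\lambda|<Q/5$, then $\kappa<\frac1{20}$ and Eq.~(\ref{Ebound}) gives $|\Phi_k|<\frac14$ directly.

Thus $\Phi$ is a contraction of $\mathcal T$ into itself for every $\lambda\in\mathcal D$. The iterates converge uniformly, and the fixed point is holomorphic in $\lambda$. It solves Eqs.~(\ref{far}), (\ref{near}) and (\ref{norm}). The function (\ref{ansatz}) is then a solution of Eq.~(\ref{ode}) which is analytic on $|z-\frac12|<2$, and in particular at every site. For real $\lambda$ its zeros are real and have the prescribed node numbers. By Section 2 it is the required mode. This proves (i).

For (ii), let $|z-\frac12|=\frac32$, so that $|z-w_A|\geq1$ and $|z|\leq2$. With $Y=S'+S(S+\sigma)$, Eq.~(\ref{Psi}) gives
\[
\Psi-\Psi_0=\big(Y-Y|_{\lambda=0}\big)-G(zY+S)+\sum_A\frac{q_A\varphi(w_A)}{z-w_A}.
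\]
The first term is at most $(Q+2)\sum_k|z_k-x_k(0)|$ in modulus. By Eqs.~(\ref{Ebound}) and (\ref{dz}) this is at most $(Q+2)\,n\cdot\frac8{5Q}\cdot\frac{32}7\kappa\leq4Q\kappa$. The second term is at most $|G|\,n(2n+2\alpha+3)\leq|G|Q^2\leq4Q\kappa$, and the third is at most $\frac32Q\kappa$. Hence $|\Psi-\Psi_0|\leq\frac52|\lambda|\leq Q/2$ on $|\lambda|<Q/5$.

Cauchy's estimate on the complex line through $\lambda$ now bounds the term of order $r$ by $\frac12Q\varrho^r$, which gives Eq.~(\ref{rem}). These Taylor coefficients are the ones found in Section 3, since $1+\mathcal K$ and $H$ are invertible and so determine each order uniquely. This completes the proof of Theorem~\ref{thm1}.

\section{Upper bound on the radius of convergence with two rotations}

Theorem~\ref{thm1} reaches $|\omega|^2a^2\sim\ell^2$ along the real axis, but it guarantees convergence of the power series only for $|\omega|^2a^2\lesssim\ell$. In this section we show that the difference is not an artefact of the proof.

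\begin{theorem}\label{thm2}
Let $N=2$, $D\geq6$ and $G=\mu=0$. Fix $j$, $m_1$, $m_2$ and $a_1>a_2>0$, and define $\theta_*\in(0,\pi)$ by $\sin(\theta_*/2)=a_2/a_1$. Consider the mode with $\lfloor n\theta_*/\pi\rfloor$ of its $n$ zeros in $(0,a_2^2)$ and the rest in $(a_2^2,a_1^2)$. There is a constant $C$ such that, for all large $n$, the series for the $f_i$ in powers of $\omega^2a_1^2$ have a common radius of convergence at most $C\ell(\log\ell)^2$.
\end{theorem}

Set $a_1=1$, $e=a_2^2$ and $t=\omega^2/4=\sum_if_i$, and let $\rho$ be the common radius of convergence in $t$. With $\Lambda=\sum_ie_if_i$ and $\vartheta=e(1-e)f_2$, Eq.~(\ref{ode}) becomes
\begin{equation}
u''+\sigma u'+\frac{q}{z(1-z)}u=0,\qquad q=\Lambda-t(1-z)-\frac{\vartheta}{z-e}.\label{flat}
\end{equation}
We first show that a large $\rho$ forces $\vartheta(t)$ to be nearly linear. We then count zeros to show that $\vartheta(t)$ has a logarithmic correction to linearity.

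\subsection{A consequence of convergence}

The solution analytic at a site, normalized to one there, is an entire function of the $f_i$. The eigenvalue conditions are the vanishing of two Wronskians of such solutions. By analytic continuation they hold throughout $|t|<\rho$.

For nonreal $t$ in this disc, Eq.~(\ref{green}) shows that $\im\Psi$ vanishes at some $y_-\in(0,e)$ and some $y_+\in(e,1)$. Therefore
\[
\im\Psi=\im t\;\frac{(z-y_-)(z-y_+)}{z(z-e)(z-1)}.
\]
Taking residues, we see that the three numbers $\im f_i/\im t$ are positive and add up to one. On the real axis this means $0\leq f_i'(t)\leq1$ with $\sum_if_i'=1$. Hence
\begin{equation}
|\Lambda(t)-\Lambda(0)|\leq t,\qquad|\vartheta(t)-\vartheta(0)|\leq t\qquad(0\leq t<\rho).\label{lip}
\end{equation}

We now use an argument of Rogosinski~\cite{rogosinski}. Put $h(t)=[\vartheta(t)-\vartheta(0)]/t$. On a circle $|t|=r<\rho$ the real part of $(r^2-t^2)h(t)$ equals $2\im t\,\im\vartheta\geq0$. Letting $r\to\rho$, we find that $(\rho^2-t^2)h(t)$ has positive real part in the disc. Harnack's inequality then gives $(1+t/\rho)^{-2}\leq h(t)/h(0)\leq(1-t/\rho)^{-2}$ for $0<t<\rho$. Consequently
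\begin{equation}
\frac{h(t)}{h(t')}\leq\Big(\frac{\rho+t}{\rho-t}\Big)^2\leq1+\frac{16\,t}{\rho}\qquad(0<t'<t\leq\rho/2).\label{harnack}
\end{equation}

\subsection{Counting the zeros}

Put $z=\sin^2(\theta/2)$, so that the two intervals become $J_-=(0,\theta_*)$ and $J_+=(\theta_*,\pi)$. Suppose that the parameters in Eq.~(\ref{flat}) are real and satisfy
\begin{equation}
k=\sqrt\Lambda=n+O(n^{1/2}),\qquad0\leq t\leq n^{3/2},\qquad|\vartheta|\leq2n^{3/2}.\label{range}
\end{equation}
We claim that the number $N_\pm$ of zeros in $J_\pm$ of any nonzero real solution obeys
\begin{equation}
\pi N_\pm=k|J_\pm|-\frac t{2k}\int_{J_\pm}(1-z)\,d\theta\mp\frac{\vartheta}{2k\sqrt{e(1-e)}}\log\frac{n^2}{n+|\vartheta|}+O\Big(1+\frac{|\vartheta|}n\Big).\label{count}
\end{equation}
The implied constants depend only on the data fixed in Theorem~\ref{thm2}.

Removing the first derivative brings Eq.~(\ref{flat}) to the form $U_{\theta\theta}+(q+q_0)U=0$. Here $q_0$ is independent of $n$, and $q_0=O(\delta^{-2})$, where $\delta$ is the distance to $\{0,\theta_*,\pi\}$. We cut out zones of width $1/n$ at $0$ and $\pi$, and of width $\delta_*=C_1(n+|\vartheta|)/n^2$ on each side of $\theta_*$. For a large constant $C_1$ we have $|q-k^2|\leq k^2/2$ outside these zones.

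There we set $\nu=k+(q-k^2)/(2k)$ and define a Pr\"ufer angle by $\tan\psi=\nu U/U_\theta$. It satisfies
\[
\psi_\theta=\nu+\frac{q+q_0-\nu^2}{\nu}\sin^2\psi+\frac{\nu_\theta}{2\nu}\sin2\psi,\qquad q-\nu^2=-\frac{(q-k^2)^2}{4k^2}.
\]
The three error terms have the integrals
\begin{gather*}
\int\frac{|q-\nu^2|}{\nu}=O\Big(\frac{t^2+\vartheta^2/\delta_*}{n^3}\Big),\qquad
\int\frac{|q_0|}\nu=O\Big(1+\frac1{n\delta_*}\Big),\\
\int\frac{|\nu_\theta|}\nu=O\Big(\frac{t+|\vartheta|/\delta_*}{n^2}\Big).
\end{gather*}
All three are $O(1+|\vartheta|/n)$. Since $dz/d\theta=\sqrt{e(1-e)}$ at $\theta_*$, the integral of $\nu$ gives the main terms of Eq.~(\ref{count}) with the same accuracy.

In an excluded zone let $s=|z-e_i|\leq\epsilon$, and suppose that $|\Psi|\leq M/s$. The weight $W$ is comparable to $s^{\alpha_i}$. We can therefore apply the Sturm-Picone theorem with the comparison equation $(s^{\alpha_i}Z')'+C_2Ms^{\alpha_i-1}Z=0$, for a suitable constant $C_2$. This has the Bessel solution $s^{(1-\alpha_i)/2}J_{\alpha_i-1}(2\sqrt{C_2Ms})$, so the zone contains $O(1+\sqrt{M\epsilon})$ zeros. At the outer sites $M=O(n^2)$ and $\epsilon=O(n^{-2})$. At the middle site $M=O(n+|\vartheta|)$ and $\epsilon=O(\delta_*)$. The zones thus contain $O(1+|\vartheta|/n)$ zeros, and Eq.~(\ref{count}) follows.

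\subsection{The logarithmic correction}

We apply this to the mode of Theorem~\ref{thm2}, for which $N_\pm=n|J_\pm|/\pi+O(1)$. At $t=0$, Eq.~(\ref{moment}) gives $k=n+O(1)$.

We first check that $|\vartheta(0)|\leq n^{3/2}$. If $\vartheta(0)>n^{3/2}$, compare with the equation having $\vartheta=n^{3/2}$. Sturm's theorem and Eq.~(\ref{count}) then show that $N_-$ exceeds $n\theta_*/\pi$ by at least a constant times $n^{1/2}\log n$, which is false. The same argument on $J_+$ excludes $\vartheta(0)<-n^{3/2}$.

By Eq.~(\ref{lip}), the conditions (\ref{range}) now hold for $0\leq t<\min(\rho,n^{3/2})$. The node numbers do not change along this range, because the zeros of $u$ are simple and $u$ does not vanish at a site. Divide Eq.~(\ref{count}) by $|J_\pm|$ and subtract the two cases. The leading term $k$ drops out, and we obtain
\begin{equation}
\vartheta\log\frac{n^2}{n+|\vartheta|}=C_0t+O(n+|\vartheta|).\label{loglaw}
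\end{equation}
The constant $C_0$ is positive, since the mean of $1-z$ is larger on $J_-$ than on $J_+$.

Write $\mathcal L=\log n$. The logarithm in Eq.~(\ref{loglaw}) is at least $\frac12\mathcal L-O(1)$, so $\vartheta(0)=O(n/\mathcal L)$. Next fix $X\geq1$, put $t_X=Xn\mathcal L/C_0$, and suppose that $t_X<\rho$. Equation (\ref{loglaw}) first gives $\vartheta(t_X)=O(Xn)$, and then $\vartheta(t_X)=Xn(1+o(1))$. The logarithm therefore equals $\mathcal L-\log(1+X)+o(1)$. Substituting once more, we find
\[
h(t_X)=\frac{C_0}{\mathcal L}\Big[1+\frac{\log(1+X)+O(1)}{\mathcal L}\Big].
\]
The bound on the $O(1)$ term is independent of $X$, once $n$ is large enough depending on $X$.

We may thus choose $X$, independently of $n$, such that $h(t_X)/h(t_1)\geq1+1/\mathcal L$ for all large $n$ with $t_X<\rho$. By Eq.~(\ref{harnack}), either $\rho<2t_X$ or $\rho\leq16\mathcal Lt_X$. In both cases $\rho=O(n\log^2n)$. Since $\ell=L+2n$, this proves Theorem~\ref{thm2}.

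\section{Conclusions}

We have reduced the coupled angular equations of Kerr-(A)dS black holes to an equilibrium problem for finitely many charges and a first-order equation for one smooth function. This gives the small-rotation expansion of every mode to all orders, for any number of rotations and with exact dependence on their ratios. The sixth-order result of Ref.~\cite{cho} is a special case of the single formula (\ref{third}).

We have also determined, up to logarithms, how far such expansions can be trusted. Take a massless field on a doubly rotating Myers-Perry black hole with $D\geq6$, at fixed $j$, $m_1$, $m_2$ and $a_2/a_1$. At a large level $\ell$, the smallest radius of convergence in $\omega^2a^2$ lies between $\ell/5$ and $C\ell(\log\ell)^2$. The quadratic growth familiar from Mathieu's equation is lost.

This matters for quasinormal modes. Low overtones at large $\ell$ are expected to satisfy $|\omega|\leq\Omega Q$ and $|\im\omega|\leq\Gamma$, with $\Omega$ and $\Gamma$ independent of $\ell$. At frequencies of order $\ell$, the series for the modes of Theorem~\ref{thm2} diverge for large $\ell$ however small the fixed rotation is. By contrast, for real $G$ and $\mu^2$ the iteration (\ref{iter}) converges at all such frequencies and for all $\ell$, provided that
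\[
a^2\big(\Omega^2+|G|+\tfrac14|\mu^2|\big)<\tfrac18,\qquad 24\,a^2\Omega\Gamma<1 .
\]

The numerical constants in Theorem~\ref{thm1} have not been optimized, and we have not determined the exact power of the logarithm in the smallest radius. The ultra-spinning regime $|\omega|a\gg\ell$ lies outside our domain and needs a different method.

\end{document}
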